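\documentclass[10pt]{article}
\usepackage[a4paper,total={6.25in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,epigraph,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The diagram series for a photon between two electrons\\ in 1+1 dimensions:\\ sharp convergence and exact summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
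\maketitle

\begin{abstract}
Frolov, Leigh and Tahvildar-Zadeh represented the wave function of a photon between two electrons on a line by an infinite sum of diagrams, and proved that a cutoff version of the sum converges strongly at equal times. It is shown here that the sum itself, ordered by the number $n$ of bounces, converges absolutely in operator norm, at equal times and on curved Cauchy surfaces. At time $t$ its $n$-th term has norm asymptotic to $\frac14(\omega t)^{n-2}/(n-2)!$, where $\omega$ is the electron mass. Absolute convergence at equal times is proved for any number of particles, with the optimal rate for any number of photons between two electrons. The three-body series is then summed. The spectrum is dense pure point where the squared invariant mass lies between $0$ and $4\omega^2$, and absolutely continuous elsewhere. The bound-state masses are explicit and form Balmer series whose coupling constants are set by the boundary phases.
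\end{abstract}

\section{Introduction}
\epigraph{\dots the difficulty is only that the exact application of these laws leads to equations much too complicated to be soluble.}{\textbf{P. A. M. Dirac,} \textit{Quantum Mechanics of Many-Electron Systems (1929)}}

In one space dimension, relativistic particles can be made to interact through a boundary condition imposed where they meet. Lienert and Nickel solved such a model for $N$ massless particles \cite{LN15}, and later treated massive particles by a fixed-point argument \cite{LN20}. Kiessling, Lienert and Tahvildar-Zadeh \cite{KLTZ} found explicit formulas for one photon and one electron, which collide at most once. Frolov, Leigh and Tahvildar-Zadeh \cite{FLT} placed a second electron on the other side of the photon. Any number of bounces can then occur in a finite time, and the propagator is formally
\begin{equation}\label{series}
U(t)=W_0(t)+W_1(t)+W_2(t)+\cdots,
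\end{equation}
where $W_n(t)$ collects the diagrams with exactly $n$ bounces.

The main theorem of \cite{FLT} interprets \eqref{series} through a cutoff. The boundary is made absorbing when the electrons are within distance $\epsilon$, and the resulting ``leaky'' evolutions $U_\epsilon(t)$ are shown to converge strongly to $U(t)$. That theorem concerns equal times, gives no rate, and does not estimate the terms $W_n(t)$. The authors also regard a closed-form solution as out of reach, and they ask whether the phases $\theta_1,\theta_2$ in the boundary conditions act as a charge.

In this paper we remove the cutoff, find the exact size of the terms, and sum the series. The key is to describe the state by the null segment along which the photon is currently travelling. In this description the electrons drop out of the equation of motion, and each bounce is a Hankel transform in the length of the segment. Informally, we prove the following (the precise statements are Theorems~\ref{thm:main} and~\ref{thm:spec}).

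\bigskip
\noindent\textbf{Main Result:} {\em The series \eqref{series} converges absolutely in operator norm, also in the multi-time setting, and
\[
\|W_n(t)\|\sim\frac{(\omega t)^{n-2}}{4\,(n-2)!}\qquad(n\to\infty).
\]
Its sum has pure point spectrum for squared invariant mass $M^2\in(0,4\omega^2)$ and absolutely continuous spectrum elsewhere. The bound states have
\[
M=2\omega\cos\frac{\frac12(\theta_1+\theta_2)+j\pi}{2m+1},\qquad j\in\Z,\quad m=0,1,2,\dots
\]}

We also prove absolute convergence for any number of particles (Theorem~\ref{thm:N}). For the leaky evolutions of \cite{FLT} we show that the sharp rate on bounded data is $\sqrt\epsilon$, and that they do not converge in operator norm (Proposition~\ref{prop:leaky}).

\begin{remark}
Several of our tools are known. Lemma~\ref{lem:null} is essentially due to Burnol \cite{Bur}, who identified the Hankel transform as the scattering operator of a spacelike wedge. The massless flow in Lemma~\ref{lem:exist} is the method of characteristics of \cite{LN15}. Transferring contact phases to the mass terms, and finding exact bound states of Dirac particles with $\delta$-interactions, go back to Sakamoto, Munakata and Ino; see the account in \cite{Yos}. We use a non-unitary version of this transfer, in the manner of Combes and Thomas \cite{CT}. Reading off a spectrum from the eigenphases of a scattering matrix is standard for quantum graphs \cite{KS}, and Lemma~\ref{lem:products} is a classical computation in the discrete series of $SL(2,\R)$. In classical mechanics, Artigue \cite{Art} found bounded orbits and an inverse-square law for two masses separated by massless particles of negative energy; see also \cite{EKL}. Theorem~\ref{thm:spec} can be viewed as a quantum counterpart.
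\end{remark}

Section 2 contains the one-body facts we need. Section 3 defines the model and its diagrams. Section 4 proves convergence for any number of particles and treats the leaky evolutions. Section 5 states and proves the main results, and Section 6 lists what remains open. The formulas for repeated bounces are derived in the Appendix.

\section{Preliminaries}
We set $\hbar$ and the speed of light equal to one. Spinor components are labelled by their velocity $v=\pm$, which is opposite to the sign convention of \cite{FLT}. Inner products are linear in the second argument. For $\re\zeta>0$ we write $e_\zeta(\ell)=e^{-\zeta\ell}$. These functions span a dense subspace of $L^1(\R_+)\cap L^2(\R_+)$.

\subsection{The electron wave function on a null line}
An electron of mass $\omega>0$ obeys
\begin{equation}\label{dirac}
(\partial_t+v\partial_x)\phi_v=-i\omega\phi_{-v}.
\end{equation}
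Its Hamiltonian on $\hh=L^2(\R,\C^2)$ is $h=\sigma_3p+\omega\sigma_1$, with $p=-i\partial_x$. Let $\hh_<$ and $\hh_>$ be the subspaces of functions supported in $x<0$ and $x>0$. For Schwartz data $\phi$, with solution $\phi(t,x)$, and for $d=\pm$, put
\[
(\N_d\phi)(r)=\sqrt2\,\phi_{-d}(r,dr),\qquad r\in\R .
\]

\begin{lemma}[cf.\ \cite{Bur}]\label{lem:null}
\begin{enumerate}
\item[(a)] $\N_d$ extends to a unitary map $\hh\to L^2(\R)$, and $\N_d(h-dp)\N_d^{-1}=i\partial_r$. In particular $\phi_{-d}\in H^1$ if and only if $\N_d\phi\in H^1$, and then $(\N_d\phi)(0)=\sqrt2\,\phi_{-d}(0)$.
\item[(b)] $\N_+$ maps $\hh_>$ onto $L^2(\R_+)$ and $\hh_<$ onto $L^2(\R_-)$. For $\N_-$ the roles of $\hh_>$ and $\hh_<$ are reversed.
\item[(c)] There is a unitary involution $\K$ of $L^2(\R_+)$ with
\begin{equation}\label{K}
\K e_\zeta=\frac\omega\zeta\,e_{\omega^2/\zeta},\qquad
(\K f)(\ell)=\int_0^\infty\omega J_0(2\omega\sqrt{\ell\ell'})f(\ell')\,d\ell'\quad(f\in L^1\cap L^2).
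\end{equation}
For $\phi\in\hh_>$ one has $\N_+\phi=-i\K[(\N_-\phi)(-\,\cdot)]$. For $\phi\in\hh_<$ the same holds with $\N_+$ and $\N_-$ interchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
The reflection $\phi_v(x)\mapsto\phi_{-v}(-x)$ commutes with $h$, interchanges $\N_+$ with $\N_-$, and interchanges $\hh_<$ with $\hh_>$. So it suffices to prove one of each pair of mirror statements.

(a) Parametrize both branches of the mass shell by $\alpha=E-p\neq0$, and write
\[
\phi(t,x)=\frac1{\sqrt{4\pi}}\int\hat\phi(\alpha)\binom{\omega/\alpha}{1}
\exp\Big(-\frac{i\alpha}2(t+x)-\frac{i\omega^2}{2\alpha}(t-x)\Big)\,d\alpha .
\]
The branches are orthogonal and $|dp/d\alpha|=(1+\omega^2/\alpha^2)/2$, so $\hat\phi\mapsto\phi(0,\cdot)$ is unitary. Since $\N_+\phi$ is the Fourier transform of $\hat\phi$, the map $\N_+$ is unitary. The group $e^{-ir(h-dp)}$ translates solutions along the null line, which gives the intertwining relation. The domain of $h-dp=(\sigma_3-d)p+\omega\sigma_1$ is $\{\phi:\phi_{-d}\in H^1\}$. The identity at $r=0$ holds for Schwartz data, and both sides are continuous in the graph norm.

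(b) Finite speed of propagation gives the inclusions, and unitarity makes them equalities.

(c) By (b), the map $(\N_-\phi)(-\,\cdot)\mapsto\N_+\phi$, for $\phi\in\hh_>$, is unitary on $L^2(\R_+)$. Call it $-i\K$. In the wedge $x\ge|t|$, the functions
\[
\phi_+=2^{-1/2}\exp\Big(\frac\zeta2(t-x)-\frac{\omega^2}{2\zeta}(t+x)\Big),\qquad\phi_-=-\frac{i\omega}\zeta\,\phi_+
\]
solve \eqref{dirac} and decay as $x\to\infty$. Their boundary values give the first formula in \eqref{K}, and hence $\K^2=1$. The second formula holds for $f=e_\zeta$ by termwise integration of the Bessel series, and in general by density.
\end{proof}

Since $h-dp$ and $\partial_r$ are local, (b) shows that (a) also holds on each half-line, with one-sided values at the origin.

\subsection{Products of Hankel transforms}
For $\im k\ge0$ define the contraction $R(k)=-i\K e^{ik\ell}$ on $L^2(\R_+)$. It is unitary for real $k$. The next lemma is proved in the Appendix.

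\begin{lemma}\label{lem:products}
Let $k,k'\in\R$ and $R=R(k')R(k)$.
\begin{enumerate}
\item[(a)] Put $y=1-kk'/2\omega^2$, and let $u_0=0$, $u_1=1$, $u_{n+1}=2yu_n-u_{n-1}$ be the Chebyshev polynomials of the second kind. If $k'u_n\ne0$ and $q_n=\omega^2/(k'u_n)$, then $R^n$ has on $L^1\cap L^2$ the kernel
\begin{equation}\label{kernel}
(-1)^n\,iq_n\exp\big(-iq_n[(u_n-u_{n-1})\ell+(u_{n+1}-u_n)\ell']\big)\,J_0(2q_n\sqrt{\ell\ell'}).
\end{equation}
\item[(b)] Suppose $0<kk'<4\omega^2$. Define $\varphi\in(0,\pi)$ by $2\omega\cos\varphi=\sgn(k)\sqrt{kk'}$, and put $\zeta=i\omega e^{-i\varphi}\sqrt{k/k'}$. With $L_m$ the Laguerre polynomials, the functions
\[
\chi_m(\ell)=\sqrt{2\re\zeta}\;L_m(2\ell\re\zeta)\,e^{-\zeta\ell},\qquad m\ge0,
\]
form an orthonormal basis, and $R\chi_m=e^{-i(4m+2)\varphi}\chi_m$.
\end{enumerate}
\end{lemma}

\section{The El-Ph-El System and Longer Chains}
\subsection{Hamiltonians and boundary conditions}
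Consider $N\ge2$ particles of masses $\omega_j\ge0$, listed from left to right, with positions in $\Omega=\{s_1<\dots<s_N\}$. As in \cite{KLTZ,FLT}, a photon obeys the massless Dirac equation, and no negative-energy states are removed. On $\mathcal H=L^2(\Omega,\C^{2^N})$, with components $\psi_v$ indexed by $v\in\{\pm\}^N$, set
\[
(\hat H\Psi)_v=-iv\cdot\nabla\psi_v+(\mathcal M\Psi)_v,\qquad(\mathcal M\Psi)_v=\sum_j\omega_j\psi_{v^j}.
\]
Here $v^j$ is $v$ with its $j$-th sign reversed, and derivatives are distributional. We write $\|\Psi\|_\infty=\max_v\|\psi_v\|_{L^\infty}$.

If $\Psi$ and $\hat H\Psi$ lie in $\mathcal H$, then $\psi_v$ is $H^1$ on almost every chord of $\Omega$ in the direction $v$. It therefore has boundary values almost everywhere on $\mathcal C_j=\{s_j=s_{j+1}\}$ whenever $v_j\ne v_{j+1}$. Given bounded measurable functions $\beta_j$ on $\mathcal C_j$, let $H_\beta$ be the restriction of $\hat H$ to those $\Psi$ which satisfy
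\begin{equation}\label{bc}
\psi_{\cdots-+\cdots}=\beta_j\,\psi_{\cdots+-\cdots}\quad\text{on }\mathcal C_j,
\end{equation}
where the displayed signs are $v_j,v_{j+1}$.

The \emph{three-body system} has $N=3$ and masses $(\omega,0,\omega)$, with $\omega>0$. For it, $\beta_j=e^{i\theta_j}$ gives the Hamiltonian $\tilde H$ of \cite{FLT}, and $\beta_j=\mu_\epsilon(s_3-s_1)e^{i\theta_j}$ gives the generator of the leaky evolution $U_\epsilon$. The cutoff $\mu_\epsilon$ has values in $[0,1]$, vanishes on $[0,\epsilon]$, and equals $1$ on $[2\epsilon,\infty)$.

\begin{lemma}\label{lem:exist}
The operator $-iH_\beta$ generates a $C_0$ semigroup $U_\beta(t)$. It is contractive if all $|\beta_j|\le1$ and unitary if all $|\beta_j|=1$. If $Y_\beta(t)$ denotes this semigroup for $\mathcal M=0$, then
\begin{equation}\label{dyson}
U_\beta(t)=\sum_{k\ge0}(-i)^k\int_{0<t_1<\dots<t_k<t}Y_\beta(t-t_k)\mathcal M\cdots\mathcal M\,Y_\beta(t_1)\,dt_1\cdots dt_k .
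\end{equation}
\end{lemma}

\begin{proof}
Let $N$ points move freely with velocities $\pm1$, and relabel them in increasing order at each time. This defines a measure-preserving flow on $\Omega\times\{\pm\}^N$. Up to a null set, this space is the product of the space of orbits with $\R$, and collisions occur one at a time. Each right-mover meets each left-mover once, so an orbit has at most
\[
\nu=\lfloor N^2/4\rfloor
\]
collisions. For $\mathcal M=0$, the operator $H_\beta$ is the direct integral over orbits of $-i\,d/dt$, with the jump condition $f(t+)=\beta_jf(t-)$ at each collision on $\mathcal C_j$. Hence $Y_\beta(t)$ transports the data along the flow and multiplies them by $\beta_j$ at each collision. This proves the lemma for $\mathcal M=0$. The general case follows because $\mathcal M$ is bounded and symmetric.
\end{proof}

\subsection{The diagrams}
Fix real phases $\theta_1,\dots,\theta_{N-1}$ and put $\Theta=\sum_j\theta_j$. For $z\in\C$, write $H_z$, $U_z$, $Y_z$ for the operators with $\beta_j=ze^{i\theta_j}$. The physical operators are $H=H_1$ and $U=U_1$.

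The operator $Y_z(t)$ is a polynomial in $z$, and \eqref{dyson} converges in norm locally uniformly in $z$. So $U_z(t)$ is entire, and we define $W_n(t)$ by
\begin{equation}\label{Wn}
U_z(t)=\sum_{n\ge0}z^nW_n(t).
\end{equation}
Each collision contributes exactly one factor $z$. Thus $W_n(t)$ is the sum of all diagrams with $n$ collisions, including the phases attached to them in \cite{FLT}.

\subsection{The multi-time wave function}
For the three-body system, let $\mathcal S_1$ be the set of triples of events $\x_j=(t_j,s_j)$, with $t_j\ge0$, such that
\[
s_1<s_2-|t_1-t_2|,\qquad s_3>s_2+|t_3-t_2|.
\]
Thus the electrons lie in the left and right wedges of the photon's event $\x_2$. The multi-time problem of \cite{FLT} consists of the free equation in each $\x_j$, the conditions \eqref{bc} with $\beta_j=e^{i\theta_j}$ on $\{\x_j=\x_{j+1}\}$, and data $\mathring\Psi$ at $t_1=t_2=t_3=0$.

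A classical solution with spatially compact support equals $U(t)\mathring\Psi$ at equal times. For fixed $\x_2$ it solves the free electron equations in the two wedges, and the horizontal half-lines issuing from $\x_2$ are Cauchy surfaces for these wedges. Therefore
\begin{equation}\label{multi}
\Psi(\x_1,\x_2,\x_3)=\Big[\big(e^{-i(t_1-t_2)h}\otimes e^{-i(t_3-t_2)h}\big)\,\big(U(t_2)\mathring\Psi\big)(\cdot,s_2,\cdot)\Big](s_1,s_3),
\end{equation}
where $U(t_2)\mathring\Psi$ is extended by zero outside $\Omega$. We take \eqref{multi} as the definition of $\Psi$ for every $\mathring\Psi\in\mathcal H$. Replacing $U$ by $W_n$ defines the multi-time diagrams $\Psi_n$.

For a Cauchy surface $\Sigma=\{t=\tau(s)\}$, with $\tau\in C^1$ and $|\tau'|<1$, the total probability is
\[
\|\Psi\|_\Sigma^2=\sum_v\int_\Omega|\psi_v|^2\big|_{t_j=\tau(s_j)}\prod_j\big(1-v_j\tau'(s_j)\big)\,ds .
\]

\section{Convergence for Any Number of Particles}
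\subsection{The diagram series}
Put $c_j=j-\frac{N+1}2$ and $\kappa_*=\sum_j\omega_j|c_j|$. Note that $\sum_j|c_j|=\nu$.

\begin{theorem}\label{thm:N}
For all masses and phases, and all $n\ge0$, $t\ge0$, $\eta\ge0$,
\begin{equation}\label{Nbound}
\|W_n(t)\|\le\exp\Big(-(n-\nu)\eta+t\sum_j\omega_j\sinh(|c_j|\eta)\Big).
\end{equation}
Hence $U(t)=\sum_nW_n(t)$ converges absolutely in operator norm, locally uniformly in $t$. For $\kappa>\kappa_*$, the tail $\sum_{n>\kappa t}\|W_n(t)\|$ decays exponentially as $t\to\infty$.

For $N-2$ photons between two electrons of mass $\omega>0$, these estimates are optimal in the following sense. With $c=(N-1)/2$,
\begin{equation}\label{type}
\limsup_{n\to\infty}\,n\,\|W_n(t)\|^{c/n}=e\,c\,\omega t\qquad(t>0),
\end{equation}
and $\liminf_{t\to\infty}\sum_{n>\kappa t}\|W_n(t)\|>0$ whenever $0\le\kappa<\kappa_*=2c\omega$.
\end{theorem}

\begin{proof}
Let $\Phi$ multiply $\psi_v$ by $\frac12\sum_jc_jv_j$. A collision raises this number by $1$, and reversing $v_j$ changes it by $\pm c_j$. So for $z=e^\eta z_0$ with $|z_0|=1$, the operator $e^{-\eta\Phi}H_ze^{\eta\Phi}$ is the self-adjoint massless operator with parameter $z_0$, plus the mass terms
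\[
\omega_j\begin{pmatrix}0&e^{-c_j\eta}\\e^{c_j\eta}&0\end{pmatrix}
\]
acting on the $j$-th spin. The anti-Hermitian part of this matrix has norm $\omega_j\sinh(|c_j|\eta)$, and $\|e^{\eta\Phi}\|\,\|e^{-\eta\Phi}\|=e^{\nu\eta}$. Therefore
\begin{equation}\label{Uz}
\|U_z(t)\|\le\exp\Big(\nu\eta+t\sum_j\omega_j\sinh(|c_j|\eta)\Big),\qquad|z|=e^\eta .
\end{equation}
Cauchy's estimate gives \eqref{Nbound}. For $\kappa>\kappa_*$, choose $\eta>0$ with $\sum_j\omega_j\sinh(|c_j|\eta)<\kappa\eta$ and sum the geometric series.

Since $Y_{z_0}(t)$ preserves $\|\cdot\|_\infty$, the Dyson series of the conjugated operator also gives, for later use,
\begin{equation}\label{Linf}
\|W_n(t)\mathring\Psi\|_\infty\le\exp\Big(-(n-\nu)\eta+t\sum_j\omega_je^{|c_j|\eta}\Big)\|\mathring\Psi\|_\infty .
\end{equation}

Now let $\omega_1=\omega_N=\omega$ and let the other masses vanish. Suppose $\varphi\in\C$ satisfies $e^{2i\varphi}=z^{N-1}e^{i\Theta}$. Put $\lambda_1=e^{-i\varphi}$ and $\lambda_{j+1}=ze^{i\theta_j}\lambda_j$, so that $\lambda_N=e^{i\varphi}$. Direct substitution shows that
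\begin{equation}\label{ground}
\psi_v=e^{-\omega\sin\varphi\,(s_N-s_1)}\prod_{j:\,v_j=+}\lambda_j
\end{equation}
satisfies \eqref{bc} and $\hat H\Psi=E\Psi$ with $E=2\omega\cos\varphi$.

Take $\varphi=\pi/2-ic\eta$, so that $|z|=e^\eta$. Then $E=2i\omega\sinh c\eta$, and $\sin\varphi=\cosh c\eta>0$, so $\Psi$ is square integrable in the relative coordinates. Multiplying it by slowly varying cutoffs in $s_1$ shows that $E$ is an approximate eigenvalue of $H_z$. Hence
\begin{equation}\label{lower}
\max_{|z|=e^\eta}\|U_z(t)\|\ge e^{2\omega t\sinh c\eta}.
\end{equation}
By \eqref{Uz} and \eqref{lower}, the entire function $z\mapsto U_z(t)$ has order $c$ and type $\omega t$. Equation \eqref{type} is the classical formula for the type in terms of the Taylor coefficients \cite[Ch.~2]{Boas}, whose proof applies to Banach-valued functions.

Finally, suppose $\kappa<\kappa_*$ and $\sum_{n>\kappa t}\|W_n(t)\|\to0$ along a sequence $t\to\infty$. Then also $\sum_{n>\kappa t}e^{n/t}\|W_n(t)\|\to0$. Indeed, the weights are bounded for $n\le(\kappa_*+1)t$, and the remaining sum is exponentially small by \eqref{Nbound} with a small fixed $\eta$. The polynomial $\sum_{n\le\kappa t}z^nW_n(t)$ has norm at most $1+o(1)$ on $|z|=1$. By the maximum principle its norm is at most $(1+o(1))e^\kappa$ on $|z|=e^{1/t}$. So $\|U_z(t)\|\le e^\kappa+o(1)$ on that circle, whereas \eqref{lower} gives a maximum of at least $e^{\kappa_*}$. This is a contradiction.
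\end{proof}

\subsection{The leaky boundary evolution}
\begin{proposition}\label{prop:leaky}
Consider the three-body system, and let $t,\epsilon>0$.
\begin{enumerate}
\item[(a)] If $\mathring\Psi$ is bounded and supported in $[-\Lambda,\Lambda]^3$, then
\[
\|U_\epsilon(t)\mathring\Psi-U(t)\mathring\Psi\|\le(1+2\omega t)e^{2\omega t}\sqrt{32\,t(\Lambda+t)\,\epsilon}\;\|\mathring\Psi\|_\infty .
\]
The power of $\epsilon$ cannot be improved for this class of data.
\item[(b)] $\|U_\epsilon(t)-U(t)\|\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $Y_\epsilon$ and $Y$ be the massless semigroups. They differ only on orbits that have a collision with $s_3-s_1<2\epsilon$. Consider the points that had such a collision inside $[-\Lambda-t,\Lambda+t]^3$ within the last $t$ units of time. There are two walls, the third particle has two possible velocities, and the relative speed is $2$. So these points have measure at most $2\cdot2\cdot2\cdot t\cdot2(\Lambda+t)\cdot2\epsilon=32t(\Lambda+t)\epsilon$.

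Write the difference of the $k$-th terms of \eqref{dyson} as a telescoping sum of $k+1$ terms, each with one factor $Y_\epsilon-Y$. Estimate the factors to its right in $L^\infty$ and those to its left in $L^2$. The result is at most
\[
(k+1)\frac{(2\omega t)^k}{k!}\sqrt{32t(\Lambda+t)\epsilon}\;\|\mathring\Psi\|_\infty ,
\]
and summing over $k$ gives the bound.

For sharpness let $t,\epsilon\le\frac14$, and let $\mathring\Psi$ be the indicator of $\Omega\cap[-1,1]^3$ in the component $(+,+,-)$. The orbits that start with $|s_2|<\frac12$, $s_2-s_1<\epsilon$ and $s_3-s_2<2t$ are absorbed before time $t$. So the term $k=0$ has norm at least $\sqrt{2t\epsilon}$. The other terms contribute at most $((1+2\omega t)e^{2\omega t}-1)\sqrt{40t\epsilon}$. For small $\omega t$ the difference is therefore at least $\sqrt{t\epsilon}$.

(b) Let $\delta<\min(\epsilon,t)$, and take a unit vector $\mathring\Psi$ in the component $(+,-,-)$ supported in $s_3-s_1<\delta$. Then $Y_\epsilon(\delta)\mathring\Psi=0$. By \eqref{dyson} and contractivity, $\|U_\epsilon(t)\mathring\Psi\|\le e^{2\omega\delta}-1$. Since $\|U(t)\mathring\Psi\|=1$, letting $\delta\to0$ proves the claim.
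\end{proof}

\section{The Three-Body Diagram Sum}
\subsection{Main results}
From now on we consider the three-body system, with arbitrary phases and $\Theta=\theta_1+\theta_2$. For $n\ge4$ put
\[
w_n(t)=\frac12\sqrt{\frac{(n-2)(n-3)}{(2n-5)(2n-7)}}\;\frac{(\omega t)^{n-2}}{(n-2)!}.
\]

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(i)] For $n\ge4$ and $t>0$ one has $\|W_n(t)\|\le w_n(t)$. This bound is asymptotically exact: for fixed $t>0$ and $n\to\infty$,
\[
\Big\|U(t)-\sum_{m<n}W_m(t)\Big\|\sim\|W_n(t)\|\sim\frac{(\omega t)^{n-2}}{4\,(n-2)!}.
\]
\item[(ii)] For every $\mathring\Psi\in\mathcal H$, the function \eqref{multi} solves the multi-time problem in the sense of distributions and $L^2$ traces. On every Cauchy surface $\Sigma=\{t=\tau(s)\}$ with $0\le\tau\le T$,
\[
\|\Psi\|_\Sigma=\|\mathring\Psi\|,\qquad\Psi=\sum_{n\ge0}\Psi_n,\qquad\|\Psi_n\|_\Sigma\le w_n(T)\|\mathring\Psi\|\quad(n\ge4).
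\]
If $\mathring\Psi$ is also bounded, the series converges absolutely in $L^\infty(\mathcal S_1\cap\{t_1,t_2,t_3\le T\})$.
\end{enumerate}
\end{theorem}

The Hamiltonian commutes with translations, so it is a direct integral of operators $H(P)$ over the total momentum $P$. They are written out in Step 4 below.

\begin{theorem}\label{thm:spec}
Let $P\ne0$. The spectrum of $H(P)$ is $\R$. It is pure point on
\[
I_P=\{E:0<E^2-P^2<4\omega^2\}
\]
and purely absolutely continuous on $\R\setminus I_P$. The eigenvalues are dense in $I_P$. They are exactly the numbers $E=\sgn(M)\sqrt{P^2+M^2}$ with $M\ne0$ of the form
\begin{equation}\label{masses}
M=2\omega\cos\frac{\Theta/2+j\pi}{2m+1},\qquad m\ge0,\quad j\in\Z,\quad0<\Theta/2+j\pi<(2m+1)\pi .
\end{equation}
\end{theorem}

The proof also gives the eigenfunctions, the individual diagrams and the spectral measures explicitly; see \eqref{laplace}--\eqref{pp}.

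\begin{remark}
Fix $\alpha=\Theta/2+j\pi>0$ and let $m\to\infty$. Then
\[
M=2\omega-\frac{(\omega/2)\,\alpha^2}{2\,(m+\frac12)^2}+O(m^{-4}).
\]
This is Balmer's formula with reduced mass $\omega/2$, coupling constant $\alpha$ and principal quantum number $m+\frac12$. In this sense the phases do act as a charge, as suggested in \cite{FLT}. At rest, the state with $m=0$ is the elementary function \eqref{ground} with $z=1$.
\end{remark}

The proofs are organized as follows.
\begin{itemize}
\item[STEP 1.] We pass to amplitudes on null segments, where a bounce is a Hankel transform.
\item[STEP 2.] We write each $W_n(t)$ as an explicit product and bound it.
\item[STEP 3.] We prove the matching lower bound, which completes Theorem~\ref{thm:main}(i).
\item[STEP 4.] We sum the series at fixed energy and momentum, which gives Theorem~\ref{thm:spec}.
\end{itemize}
Theorem~\ref{thm:main}(ii) is proved in Section~\ref{sec:multi}.

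\paragraph{Step 1: Null segments.}
Let $x=s_2$ and $d=v_2$ be the position and direction of the photon, and measure the electron positions from $x$. Then
\[
\mathcal H=\bigoplus_{d=\pm}L^2(\R_x)\otimes\hh_<\otimes\hh_>,\qquad
\hat H=-id\,\partial_x+(h-dp)\otimes1+1\otimes(h-dp).
\]
Apply $\N_d\otimes\N_d$ in the summand $d$. By Lemma~\ref{lem:null}(b), one of the two new variables is negative and the other is positive. Call them $-a$ and $b$. The variable $a$ belongs to the left electron if $d=+$, and to the right electron if $d=-$. This defines a unitary map
\[
V:\mathcal H\to L^2(\R\times\R_+\times\R_+)^2,\qquad\Psi\mapsto F=(F_d(x,a,b))_{d=\pm}.
\]
One may read $F_d(x,a,b)$ as the amplitude that the photon left one electron a time $a$ ago and will reach the other after a time $b$. Its current null segment then has duration $\ell=a+b$.

Put $\D=d\,\partial_x+\partial_a-\partial_b$. On pairs of functions of $\ell$, define the unitary \emph{collision operator}
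\[
(Cg)_+=-ie^{i\theta_1}\K g_-,\qquad(Cg)_-=-ie^{i\theta_2}\K g_+ .
\]

\begin{lemma}\label{lem:segment}
Suppose that $F$, $\D F$ and the traces $F(x,0,\ell)$ and $F(x,\ell,0)$ are square integrable, and that
\begin{equation}\label{segbc}
F(x,0,\cdot)=z\,C\,F(x,\cdot,0).
\end{equation}
Then $V^{-1}F\in D(H_z)$ and $iH_zV^{-1}F=V^{-1}\D F$.
\end{lemma}

\begin{proof}
First let $F$ be smooth up to the boundary and compactly supported, without assuming \eqref{segbc}, and put $\Psi=V^{-1}F$. Lemma~\ref{lem:null}(a) on half-lines gives $i\hat H\Psi=V^{-1}\D F$. It also gives the traces on $\mathcal C_1$, as spinors of the right electron:
\begin{equation}\label{traces}
\sqrt2\,\psi_{-+\,\cdot}=\N_+^{-1}[F_+(x,0,\cdot)],\qquad
\sqrt2\,\psi_{+-\,\cdot}=\N_-^{-1}[F_-(x,-\,\cdot,0)].
\end{equation}
The mirror formulas hold on $\mathcal C_2$.

These identities extend to all $F$ for which $F$, $\D F$ and the two traces are square integrable. To see this, use the coordinates $x-da$, $\ell=a+b$ and $\sigma=a/\ell\in(0,1)$, in which $\D=\ell^{-1}\partial_\sigma$. Cutting off to $\delta<\ell<1/\delta$ approximates $F$ in all four $L^2$ norms. On that set the norms together are equivalent to the norm of $L^2(H^1(0,1))$, in which smooth compactly supported functions are dense. Finally, the traces of $\Psi$ on compact subsets of the open walls are continuous in the graph norm of $\hat H$, so \eqref{traces} passes to the limit.

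By Lemma~\ref{lem:null}(c) and \eqref{traces}, condition \eqref{bc} on $\mathcal C_1$ is the $+$ component of \eqref{segbc}. The condition on $\mathcal C_2$ is its $-$ component.
\end{proof}

\paragraph{Step 2: The diagrams as products.}
Let $\mathcal L=L^2(\R_+\times\R\times\R_+)^2$, with variables $(t,x,\ell)$. Its elements are amplitudes for segments of duration $\ell$ that begin, or that end, at the event $(t,x)$. Define
\begin{align*}
(BF)_d(t,x,\ell)&=\one_{\ell>t}\,F_d(x-dt,\ell-t,t),\\
(Zf)_d(t,x,\ell)&=\one_{\ell<t}\,f_d(t-\ell,x-d\ell,\ell),\\
(A_tf)_d(x,a,b)&=\one_{a<t}\,f_d(t-a,x-da,a+b).
\end{align*}
Thus $B$ carries the initial segments to their endpoints, $Z$ does the same for later segments, and $A_t$ reads off the state at time $t$. The maps $B$ and $Z$ are isometries, and $BB^*=\one_{\ell>t}$. The map $A_t$ is a partial isometry, and $A_t^*A_t$ projects onto the segments that begin before time $t$ and end after it. Put
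\[
f^{(n)}=C(ZC)^{n-1}BF\quad(n\ge1),\qquad Q_n(t)=\one_{<t}\,Z(CZ)^{n-2}\quad(n\ge2),
\]
where $\one_{<t}$ restricts the time variable to $(0,t)$. Then $\one_{<t}f^{(n)}=CQ_n(t)CBF$.

All these operators commute with translations in $x$. After a Fourier transform in $x$, a shift by $d\ell$ becomes the factor $e^{-idP\ell}$. We call the resulting operators the fibres at $P$. They are strongly continuous in $P$, so the norm of any product is the supremum of the norms of its fibres.

\begin{lemma}\label{lem:HS}
$\|Q_n(t)\|\le w_n(t)$ for $n\ge4$.
\end{lemma}

\begin{proof}
Each fibre of $Q_n(t)$ splits into two scalar operators, according to the initial direction. Each $\K$ acts on a function with bounded support in $\ell$, so the kernel \eqref{K} applies. Up to a constant phase, the scalar operators send $f$ to
\begin{equation}\label{chain}
(t',\ell_{n-1})\mapsto\one_{t'<t}\int e^{-iP\sum\pm\ell_i}\prod_{i=1}^{n-2}\omega J_0\big(2\omega\sqrt{\ell_i\ell_{i+1}}\big)\,f(t_0,\ell_1)\,d\ell_1\cdots d\ell_{n-2},
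\end{equation}
where $t_0=t'-\ell_1-\dots-\ell_{n-1}$ is required to be positive.

Replace $\ell_2$ by $t_0$ as a variable of integration. The kernel from $(t_0,\ell_1)$ to $(t',\ell_{n-1})$ is then an integral over the simplex $\ell_2+\dots+\ell_{n-2}=t-s$, where $s=t_0+\ell_1+\ell_{n-1}+(t-t')$. Since $|J_0|\le1$, the kernel is bounded by $\one_{s<t}\,\omega^{n-2}(t-s)^{n-4}/(n-4)!$. The number $s$ is a sum of four positive variables, so the squared Hilbert--Schmidt norm is at most
\[
\frac{\omega^{2n-4}}{(n-4)!^2}\int_0^t(t-s)^{2n-8}\,\frac{s^3}{6}\,ds=\frac{(\omega t)^{2n-4}\,(2n-8)!}{(n-4)!^2\,(2n-4)!}=w_n(t)^2 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:product}
For $F=V\mathring\Psi$,
\[
(VW_0(t)\mathring\Psi)_d=\one_{a>t}\,F_d(x-dt,a-t,b+t),\qquad VW_n(t)\mathring\Psi=A_tf^{(n)}\quad(n\ge1).
\]
Moreover, for $|z|\le1$ the functions described in Lemma~\ref{lem:segment} make up all of $VD(H_z)$.
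\end{proposition}

\begin{proof}
Let $|z|\le1$, $f=\sum_{n\ge1}z^nf^{(n)}$ and $g=BF+Zf$, so that $f=zCg$. By Lemma~\ref{lem:HS}, $\|\one_{<t}f\|\le(3+e^{\omega t})\|F\|$. Hence for $\lambda>\omega$ the Laplace transforms $\hat f=\int_0^\infty e^{-\lambda t}f\,dt$ and $\hat g$ are square integrable in $(x,\ell)$.

Multiply the claimed right-hand sides by $z^n$, add them, and take the Laplace transform. The result is
\[
\hat F_d(x,a,b)=e^{-\lambda a}\hat f_d(x-da,a+b)+\int_0^ae^{-\lambda t}F_d(x-dt,a-t,b+t)\,dt .
\]
This function is square integrable and satisfies $(\lambda+\D)\hat F=F$. Its trace at $a=0$ is $\hat f$. Its trace at $b=0$ is $\widehat{Zf}+\widehat{BF}=\hat g$. Since $\hat f=zC\hat g$, Lemma~\ref{lem:segment} gives
\[
V^{-1}\hat F=(\lambda+iH_z)^{-1}\mathring\Psi=\int_0^\infty e^{-\lambda t}U_z(t)\mathring\Psi\,dt .
\]
This proves the statement about the domain. The formulas for $W_n(t)$ follow from uniqueness of the Laplace transform of continuous functions, by comparing powers of $z$.
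\end{proof}

Since $A_t=A_t\one_{<t}$, we have shown that
\begin{equation}\label{sandwich}
VW_n(t)V^{-1}=A_tC\,Q_n(t)\,CB\qquad(n\ge2).
\end{equation}
Lemma~\ref{lem:HS} now gives $\|W_n(t)\|\le w_n(t)$.

\paragraph{Step 3: The lower bound.}
We work in the fibre $P=0$. By \eqref{sandwich},
\[
\|W_n(t)\|\ge\|\Pi'Q_n(t)\Pi\|,\qquad\Pi=CBB^*C^*,\quad\Pi'=C^*A_t^*A_tC,
\]
and $\Pi$, $\Pi'$ are orthogonal projections. Put $\lambda=n/t$ and consider
\[
f_0(t_0,\ell)=e^{-\lambda(t_0+\ell)},\qquad g_0(t',\ell)=\one_{t'<t}\,e^{-\lambda(t-t'+\ell)}.
\]
We place $f_0$ in the component $+$ and $g_0$ in the component to which $Q_n(t)$ maps it. Then $\|g_0\|^2\le\|f_0\|^2=t^2/4n^2$. Since $|\K e_\lambda|\le\omega/\lambda$,
\[
\|(1-\Pi)f_0\|^2=\|\one_{\ell<t_0}\K f_0\|^2\le\frac{\omega^2}{\lambda^2}\int_0^\infty t_0e^{-2\lambda t_0}\,dt_0=\frac{\omega^2}{\lambda^2}\|f_0\|^2 .
\]
The same bound holds for $\|(1-\Pi')g_0\|^2$. Therefore
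\begin{equation}\label{test}
\|W_n(t)\|\ge\frac{4n^2}{t^2}\,|\langle g_0,Q_n(t)f_0\rangle|-\frac{2\omega t}{n}\,w_n(t).
\end{equation}

Let $\mathbb E$ denote the uniform average over the simplex of positive numbers $t_0,\ell_1,\dots,\ell_{n-1},a$ with sum $t$. By \eqref{chain}, with $a=t-t'$,
\[
|\langle g_0,Q_n(t)f_0\rangle|=\omega^{n-2}\frac{t^n}{n!}\,\Big|\mathbb E\Big[e^{-\lambda(t_0+\ell_1+\ell_{n-1}+a)}\prod_{i=1}^{n-2}J_0\big(2\omega\sqrt{\ell_i\ell_{i+1}}\big)\Big]\Big| .
\]
Because $|J_0|\le1$ and $0\le1-J_0(2\sqrt s)\le s$, the product differs from $1$ by at most $\omega^2\sum_i\ell_i\ell_{i+1}$. The mean of this quantity is $(n-2)\omega^2t^2/((n+1)(n+2))$, which tends to $0$. The four variables $\lambda t_0,\lambda\ell_1,\lambda\ell_{n-1},\lambda a$ converge in law to independent standard exponentials. So the average tends to $2^{-4}$, and \eqref{test} gives
\[
\|W_n(t)\|\ge(1-o(1))\frac{(\omega t)^{n-2}}{4\,(n-2)!}.
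\]
The upper bound $w_n(t)$ has the same asymptotics, and $\sum_{m>n}w_m(t)=o(w_n(t))$. This proves Theorem~\ref{thm:main}(i).\qed

\paragraph{Step 4: Summation.}
By Proposition~\ref{prop:product}, the fibre of $VHV^{-1}$ at momentum $P$ is
\[
H(P)=-i(\partial_a-\partial_b)+dP\quad\text{on }L^2(\R_+\times\R_+)^2 .
\]
Its domain consists of the $F$ for which $(\partial_a-\partial_b)F$ and both traces are square integrable and $F(0,\cdot)=CF(\cdot,0)$. It is self-adjoint for almost every $P$, and hence for every $P$, because $H(P)-H(0)$ is bounded and symmetric. By continuity in $P$, the group it generates is the sum of the fibres $W_n(t,P)$ of $VW_n(t)V^{-1}$.

Put $k_d=E-dP$, so that $k_+k_-=E^2-P^2$. For $E\in\R$, dilates of a bump in $\R_+\times\R_+$ multiplied by $e^{ik_da}$ form a Weyl sequence. So the spectrum of $H(P)$ is $\R$.

\emph{The diagrams at fixed energy.} Let $G\in C_c^\infty(\R_+\times\R_+)$ be placed in one component $d$. Such vectors span a dense subspace, so it suffices to determine their spectral measures $\mu_G$. Define, in the same component,
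\[
\gamma_E(\ell)=\int_0^\ell e^{-ik_da}G(a,\ell-a)\,da ,
\]
and let $S(E)=Ce^{ik\ell}$, where $e^{ik\ell}$ multiplies the components $\pm$ by $e^{ik_\pm\ell}$. For $\im E>0$, the transform $\int_0^\infty e^{iEt}(\cdot)\,dt$ sends $BG$ to $e^{ik\ell}\gamma_E$. It turns $Z$ into $e^{ik\ell}$, and $\langle G,A_tf\rangle$ into $\langle\gamma_{\bar E},\hat f\rangle$, where $\hat f$ is the transform of $f$. Hence
\begin{equation}\label{laplace}
\int_0^\infty e^{iEt}\langle G,W_n(t,P)G\rangle\,dt=\langle\gamma_{\bar E},S(E)^n\gamma_E\rangle\qquad(n\ge1).
\end{equation}
This vanishes for odd $n$. On the component $d$,
\[
S(E)^2=e^{i\Theta}R_E,\qquad R_E=R(k_{-d})R(k_d),
\]
and for real $E$ the powers of $R_E$ are given by Lemma~\ref{lem:products}. For $n=0$ the left side of \eqref{laplace} equals
\[
\int_0^\infty d\ell\iint_{0<a'<a<\ell}\overline{G(a,\ell-a)}\,e^{ik_d(a-a')}\,G(a',\ell-a')\,da'\,da .
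\]
This is entire in $E$, and its real part for real $E$ is $\frac12\|\gamma_E\|^2$.

For $0<r\le1$ let $\mathcal I_r(E)=\int_0^\infty e^{iEt}\langle G,\sum_nr^nW_n(t,P)G\rangle\,dt$. The sum is a contraction semigroup, so $\re\mathcal I_r\ge0$ in the upper half-plane. Also $\mathcal I_r\to\mathcal I_1$ there as $r\uparrow1$, and $\frac1\pi\re\mathcal I_1$ is the Poisson integral of $\mu_G$. For $r<1$, formula \eqref{laplace} shows that $\mathcal I_r$ is continuous up to the real axis. Pointwise convergence of Herglotz functions implies vague convergence of their measures. Since $R_E$ is unitary for real $E$, we obtain
\begin{equation}\label{measure}
\mu_G=\lim_{r\uparrow1}\;\frac1{2\pi}\sum_{n\in\Z}r^{2|n|}e^{in\Theta}\langle\gamma_E,R_E^n\gamma_E\rangle\,dE .
\end{equation}
We evaluate this limit in three cases.

\emph{Case 1: $E^2-P^2<0$ or $E^2-P^2>4\omega^2$.} Here $|y|>1$ in Lemma~\ref{lem:products}(a), so $|u_n|$ grows exponentially, locally uniformly in $E$. By \eqref{kernel},
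\[
|\langle\gamma_E,R_E^n\gamma_E\rangle|\le|q_n|\,\|\gamma_E\|_{L^1}^2\qquad(n\ge1).
\]
So the series in \eqref{measure} converges locally uniformly at $r=1$, and $\mu_G$ has a continuous density on this set.

\emph{Case 2: $E\in I_P$.} Write $M=\sgn(E)\sqrt{E^2-P^2}=2\omega\cos\varphi(E)$, with $0<\varphi<\pi$, and put $\alpha_m(E)=|\langle\chi_m,\gamma_E\rangle|^2$. By Lemma~\ref{lem:products}(b), the density in \eqref{measure} is
\[
\frac1{2\pi}\sum_{m\ge0}\alpha_m(E)\,\mathcal P_{r^2}\big(\Theta-(4m+2)\varphi(E)\big),\qquad\mathcal P_\rho(\vartheta)=\sum_{n\in\Z}\rho^{|n|}e^{in\vartheta}\ge0 .
\]
Fix a compact interval $I\subset I_P$. For $E\in I$, the functions $\gamma_E$ are supported in a fixed compact subset of $(0,\infty)$ and are bounded in $C^2$. The function $L_m(s)e^{-s/2}$ is an eigenfunction of $-\partial_ss\partial_s+s/4$ with eigenvalue $m+\frac12$. Integration by parts therefore gives $\sup_I\alpha_m=O((m+1)^{-2})$.

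Next, $|dM/dE|\ge1$ implies $|\varphi'|\ge1/2\omega$, and $(4m+2)\varphi$ ranges over at most $2m+1$ periods. Hence
\[
\int_I\mathcal P_{r^2}\big(\Theta-(4m+2)\varphi(E)\big)\,dE\le\frac{2\omega}{4m+2}\,(2m+1)\,2\pi=2\pi\omega
\]
for all $m$ and $r$. By dominated convergence we may let $r\uparrow1$ term by term, and so
\begin{equation}\label{pp}
\mu_G\big|_{I_P}=\sum_{m\ge0}\ \sum_{E:\ (2m+1)\varphi(E)\in\Theta/2+\pi\Z}\frac{\alpha_m(E)}{(4m+2)\,|\varphi'(E)|}\,\delta_E .
\end{equation}
This measure is pure point, and it is carried by the energies listed in \eqref{masses}. These are dense in $I_P$.

Each such energy is an eigenvalue. Indeed, place $\chi_m$ in the component $d$ and put $f=\chi_m+S(E)\chi_m$. Then $f\neq0$ and $S(E)f=f$. Both components of $f$ are polynomials times decaying exponentials, so
\begin{equation}\label{eigen}
F_\pm(a,b)=e^{ik_\pm a}f_\pm(a+b)
\end{equation}
lies in the domain of $H(P)$ and satisfies $H(P)F=EF$.

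\emph{Case 3: the four thresholds.} It remains to show that $E$ is not an eigenvalue when $E^2-P^2\in\{0,4\omega^2\}$. By the description of the domain, any eigenvector has the form \eqref{eigen} with $f\in L^2$ and $S(E)f=f$. Both components of $f$ are then nonzero, so $R_E$ has an eigenvector for each choice of $d$. If $E^2-P^2=4\omega^2$, then $y=-1$ and $|u_n|=n$. By \eqref{kernel} the unitaries $R_E^n$ tend weakly to $0$, which excludes eigenvectors. If $E=\pm P$, choose $d$ with $k_{-d}=0$. Then $R_E=-e^{ik_d\ell}$ with $k_d\ne0$, which has no eigenvectors either. This proves Theorem~\ref{thm:spec}.\qed

\subsection{Extension to the multi-time setting}\label{sec:multi}
We now prove Theorem~\ref{thm:main}(ii). By Proposition~\ref{prop:product}, the value $(VU(t)\mathring\Psi)_d(x,a,b)$ depends only on the null segment from $(t-a,x-da)$ to $(t+b,x+db)$. We call it the amplitude of that segment. It is given by $V\mathring\Psi$ for segments that cross $t=0$, and by $f=\sum_{n\ge1}f^{(n)}$ for segments that begin later.

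\emph{The equations.} The electron equations hold by \eqref{multi}. For fixed $\x_2$, the component of $\Psi$ with photon direction $d$ is a free two-electron solution. Its data on the photon's null line are the amplitudes of the segments that contain $\x_2$. Let $\x_2'$ be another event on this line. By Lemma~\ref{lem:null}(b), when each electron lies in its wedge for both $\x_2$ and $\x_2'$, the solution depends only on the segments that contain both events. So it is unchanged when $\x_2$ is replaced by $\x_2'$, which is the photon equation.

For $\mathring\Psi\in D(H)$ the boundary conditions hold at equal times. They persist in \eqref{multi}, since on each wall both sides are propagated by the same free evolution of the other electron. By \eqref{traces}, the traces are unitary images of $f$ and $g=BV\mathring\Psi+Zf$. On bounded time intervals these depend continuously in $L^2$ on $\mathring\Psi\in\mathcal H$. The boundary conditions therefore extend to all data.

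\emph{The norm on $\Sigma$.} Fix the photon at $(\tau(x),x)$. By conservation of the Dirac current, the norm of a free electron on the part of $\Sigma$ to one side of this event equals its norm on the horizontal half-line on that side. Hence
\[
\|\Psi\|_\Sigma^2=\sum_d\int\big|(VU(\tau(x))\mathring\Psi)_d(x,a,b)\big|^2\,(1-d\tau'(x))\,dx\,da\,db ,
\]
and the same holds for $\Psi_n$ with $W_n$ in place of $U$. The map $(x,a,b)\mapsto(\tau(x)-a,\,x-da,\,a+b)$ parametrizes the segments that cross $\Sigma$ by their initial event and duration. It is injective and has Jacobian $1-d\tau'(x)$. So $\|\Psi\|_\Sigma^2$ is the integral of the squared amplitude over the segments that cross $\Sigma$.

Those segments that contribute to $\Psi_n$, $n\ge1$, begin before time $T$. Lemma~\ref{lem:HS} gives
\[
\|\Psi_n\|_\Sigma\le\|\one_{<T}f^{(n)}\|\le w_n(T)\|\mathring\Psi\|\qquad(n\ge4),
\]
and $\sum_n\Psi_n$ converges to $\Psi$ on $\Sigma$.

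The segments that cross $\Sigma$ are those that cross $t=0$, together with those that begin between the two surfaces, less those that end between them. The last two integrals are finite, and they are equal because $f=Cg$ with $C$ unitary at each event. Thus $\|\Psi\|_\Sigma=\|\mathring\Psi\|$.

\emph{Bounded data.} The free propagator $e^{-ish}$ has norm at most $e^{\omega|s|}$ on $L^\infty$. So \eqref{multi} and \eqref{Linf} give, on $\mathcal S_1\cap\{t_1,t_2,t_3\le T\}$ and for every $\eta>0$,
\[
\|\Psi_n\|_\infty\le\exp\big(-(n-2)\eta+2\omega T(1+e^\eta)\big)\|\mathring\Psi\|_\infty .
\]
This is summable in $n$, and the proof is complete.\qed

\section{Summary and Outlook}
The diagram series for a photon between two electrons needs no cutoff. It converges in operator norm at a factorial rate, which we determined together with its constant, and its sum can be analyzed exactly. The exchange of the photon binds the electrons, with masses that depend on the phases only through $\theta_1+\theta_2$.

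For longer chains our results are less complete. We proved absolute convergence only at equal times. We proved optimality only for photons between two electrons of equal mass, and only in the sense of Theorem~\ref{thm:N}. We have not found the spectrum for $N\ge4$. It would be interesting to know whether the description by null segments also solves the problem of several photons.

\section*{\centering APPENDIX}
\appendix
\section{Solution formulas for repeated bounces}
\begin{proof}[Proof of Lemma~\ref{lem:products}]
By \eqref{K},
\begin{equation}\label{onebounce}
R(k)e_\zeta=\frac{-i\omega}{\zeta-ik}\,e_{\omega^2/(\zeta-ik)} .
\end{equation}

(a) For a matrix $\mathsf A=(A_{ij})$ write $\mathsf A\cdot\zeta=(A_{11}\zeta+A_{12})/(A_{21}\zeta+A_{22})$. Applying \eqref{onebounce} twice gives
\[
-Re_\zeta=\frac{e_{\mathsf A\cdot\zeta}}{A_{21}\zeta+A_{22}},\qquad
\mathsf A=\begin{pmatrix}1&-ik\\-ik'/\omega^2&1-kk'/\omega^2\end{pmatrix}.
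\]
Composing maps of this form multiplies their matrices. Since $\det\mathsf A=1$ and $\operatorname{tr}\mathsf A=2y$, the Cayley--Hamilton theorem gives $\mathsf A^n=u_n\mathsf A-u_{n-1}$. The entries of $\mathsf B=\mathsf A^n$ therefore satisfy
\[
B_{11}=u_n-u_{n-1},\qquad B_{21}=\frac1{iq_n},\qquad B_{22}=u_{n+1}-u_n ,
\]
and $\det\mathsf B=1$ yields $\mathsf B\cdot\zeta=iq_nB_{11}+q_n^2/(\zeta+iq_nB_{22})$. Using
\[
\int_0^\infty J_0(2q\sqrt{\ell\ell'})\,e^{-\xi\ell'}\,d\ell'=\xi^{-1}e^{-q^2\ell/\xi},\qquad\re\xi>0,
\]
with $\xi=\zeta+iq_nB_{22}$, we see that the kernel \eqref{kernel} sends $e_\zeta$ to
\[
(-1)^n\frac{e_{\mathsf B\cdot\zeta}}{B_{21}\zeta+B_{22}}=R^ne_\zeta .
\]
The kernel is bounded, so the identity extends to $L^1\cap L^2$ by density.

(b) Put $\varrho=\sqrt{k/k'}$, so that $k=2\omega\varrho\cos\varphi$ and $\zeta=i\omega\varrho e^{-i\varphi}$. Then $\re\zeta>0$ and $\zeta-ik=\bar\zeta$. Hence
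\[
\frac{-i\omega}{\zeta-ik}=\varrho^{-1}e^{-i\varphi},\qquad\zeta':=\frac{\omega^2}{\zeta-ik}=i\omega\varrho^{-1}e^{-i\varphi}.
\]
Differentiating \eqref{onebounce} $m$ times in its parameter shows that $R(k)$ maps $\ell^me_\zeta$ to $(\varrho^{-1}e^{-i\varphi})^{2m+1}\ell^me_{\zeta'}$, plus $e_{\zeta'}$ times a polynomial of lower degree. The same holds for $R(k')$, with $\zeta$ and $\zeta'$ interchanged and $\varrho$ inverted. So $R$ preserves the span of $e_\zeta,\ell e_\zeta,\dots,\ell^me_\zeta$, and it multiplies the top coefficient by $e^{-i(4m+2)\varphi}$.

A finite-dimensional invariant subspace of a unitary operator reduces it. The Gram--Schmidt orthonormalization of the sequence $\ell^me_\zeta$ therefore consists of eigenvectors with these eigenvalues. Up to signs these are the functions $\chi_m$, which are complete because the Laguerre functions are.
\end{proof}

\begin{thebibliography}{99}
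\bibitem{Art} A. Artigue, \emph{Relativistic one-dimensional billiards}, arXiv:2504.00166.
\bibitem{Boas} R. P. Boas, \emph{Entire Functions}, Academic Press, 1954.
\bibitem{Bur} J.-F. Burnol, \emph{Spacetime causality in the study of the Hankel transform}, arXiv:math/0509619.
\bibitem{CT} J. M. Combes and L. Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. \textbf{34} (1973), 251--270.
\bibitem{EKL} J.-H. Ee, U-R. Kim and J. Lee, \emph{A purely mechanical system realizing a Coulomb-like interaction}, arXiv:2609.06917.
\bibitem{FLT} L. Frolov, S. Leigh and S. Tahvildar-Zadeh, \emph{On the relativistic quantum mechanics of a photon between two electrons in 1+1 dimensions}, arXiv:2312.06019.
\bibitem{KLTZ} M. K.-H. Kiessling, M. Lienert and A. S. Tahvildar-Zadeh, \emph{A Lorentz-covariant interacting electron-photon system in one space dimension}, arXiv:1906.03632.
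\bibitem{KS} T. Kottos and U. Smilansky, \emph{Periodic orbit theory and spectral statistics for quantum graphs}, Ann. Phys. \textbf{274} (1999), 76--124.
\bibitem{LN15} M. Lienert and L. Nickel, \emph{A simple explicitly solvable interacting relativistic $N$-particle model}, arXiv:1502.00917.
\bibitem{LN20} M. Lienert and L. Nickel, \emph{Multi-time formulation of particle creation and annihilation via interior-boundary conditions}, arXiv:1808.04192.
\bibitem{Yos} T. Yoshikawa, \emph{Phase encoding of genuine three-body interactions in a relativistic Dirac system in 1+1 dimensions}, arXiv:2609.25478.
\end{thebibliography}

\end{document}
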